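\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\gO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}

\title{Weakly real classes in finite simple groups of Lie type of odd characteristic}
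\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the finite simple groups of Lie type over $\FF_q$, $q$ odd, in which every real element is strongly real. Among the exceptional groups this fails exactly for $E_6(q)$ and ${}^2E_6(q)$, and among the classical groups the answer is given by congruences on $q$ and the dimension. For the simple orthogonal groups this completes, and in one case corrects, work of Kim, Trefethen, and Vinroot. It also shows that the absence of weakly real classes in these groups is not equivalent to the absence of characters of Frobenius--Schur indicator $-1$.
\end{abstract}

\section{Introduction} \label{Intro}

A group element is \emph{real} if it is conjugate to its inverse, and \emph{strongly real} if the conjugating element can be chosen to have square $1$. It is \emph{weakly real} if it is real but not strongly real. Tiep and Zalesski \cite{TZ} listed the finite simple groups whose elements are all real, and work completed by R\"am\"o \cite{Ra} and by Vdovin and Gal't \cite{VG} shows that these groups have no weakly real elements. Most simple groups do contain non-real elements, and the next problem is to decide which of them have weakly real classes.

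Kim, Trefethen, and Vinroot \cite{KTV} took up this problem for the orthogonal groups. Building on Kn\"uppel and Thomsen \cite{KT}, they treated dimensions congruent to $2$ modulo $4$. They also gathered evidence that a simple orthogonal group has no weakly real class if and only if all of its real-valued characters come from real representations. Gill and Singh \cite{GS} studied the linear groups, and Schaeffer Fry and Vinroot \cite{SV} the special unitary groups. Nielsen \cite{Ni} has studied the groups $\Omega^{\pm}_n(q)$ and, in related preprints, the symplectic groups; we claim no priority for what is proved below about $\Omega^\pm_n(q)$ itself or for the symplectic examples. For the exceptional groups, Singh and Thakur \cite{ST} settled type $G_2$ in characteristic greater than $3$. They also showed that semisimple elements are strongly real in adjoint groups whose Weyl group contains $-1$.

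Our main result, Theorem \ref{MainThm}, solves the problem for all simple groups of Lie type of odd characteristic, bad primes included. The groups with weakly real classes are $E_6(q)$, ${}^2E_6(q)$, and the members of four explicit classical families. One case differs from the literature. According to \cite[Theorem 3.5]{KTV}, the group $\POm^+_{4m+2}(q)$ has no weakly real class when $q\equiv 1\md 4$. The proof overlooks the eigenvalues $\pm\sqrt{-1}$, which are fixed by $a\mapsto -a^{-1}$, and the statement fails exactly when $q\equiv 5\md 8$. The smallest example lies in $\POm_6^+(5)\cong\PSL_4(5)$, and is the image of a matrix with characteristic polynomial $(t^2-2)(t-1)(t-2)$.

The method comes from the classification of strongly real classes in $\U_n(q)$ by Gates, Singh, and Vinroot \cite{GSV}. They observe that an element inverting a unipotent element must preserve certain isotropic subspaces $W$ attached to it. It therefore acts on $W^\perp/W$, and after enough steps a determinant decides whether it can be an involution. We use this idea directly for the classical groups. For the exceptional groups, the flag of isotropic subspaces is replaced by a canonical parabolic subgroup, and the determinant by a sign or trace on a space which every inverting element preserves.

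The paper is organized as follows. Section \ref{Prelim} fixes notation, records the form of the argument of \cite{GSV} that we need, and recalls facts on centralizers. In Section \ref{Reduction} we reduce the search for an inverting Chevalley involution to distinguished elements, and in Section \ref{Parabolic} we treat those elements. Section \ref{Main} goes through the simple groups, the longest case being $E_7(q)$, and ends with the main theorem. Section \ref{Remarks} gives the consequence for characters and comments on characteristic $2$, which we do not settle.

\section{Reversing elements and centralizers} \label{Prelim}

\subsection{Notation}

Throughout, $q$ is a power of an odd prime $p$, $k=\bar\FF_q$, and $i\in k$ satisfies $i^2=-1$. An \emph{involution} is an element with square $1$. An element or automorphism \emph{reverses} $g$ if it sends $g$ to $g^{-1}$. A real element of a finite group is always reversed by a $2$-element.

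Algebraic groups are over $k$, with a Frobenius map $F$ defining an $\FF_q$-structure. An element is \emph{rational} if it is fixed by $F$, and an automorphism is rational if it commutes with $F$. We write $g=su$ for the Jordan decomposition and $\pi_0(H)=H/H^\circ$. By \emph{Lang's theorem} we mean that an $F$-stable orbit of a connected group contains a rational point. Since $p$ is odd, the Schur--Zassenhaus theorem gives the following: if $U$ is a normal unipotent subgroup, then a coset of order $2$ modulo $U$ contains involutions, and they are all conjugate under $U$.

\subsection{Classical groups}

Let $u$ be a unipotent isometry of a non-degenerate symmetric, alternating, or Hermitian form $B$, and let $N=(1-u)(1+u)^{-1}$, which is skew-adjoint. The \emph{multiplicity space}
$$ M_e=\ker N^e/(\ker N^{e-1}+N\ker N^{e+1}) $$
has dimension equal to the number of Jordan blocks of size $e$, and carries the non-degenerate form $B(v,N^{e-1}w)$. In the bilinear case this form has the same symmetry as $B$ for odd $e$, and the opposite symmetry for even $e$. The centralizer of $u$ in the isometry group maps onto the product of the isometry groups of the $M_e$, with unipotent kernel \cite{Wa}. The next lemma combines the descent of \cite[Proposition 4.1]{GSV} with the determinant argument of \cite[Lemma 5.1]{GSV}.

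\begin{lemma} \label{Det}
Let $r$ be a similitude with multiplier $\eta$ such that $rur^{-1}=u^{\delta}$, $\delta=\pm1$, and suppose that $\dim M_e$ is odd.
\begin{enumerate}
\item[(i)] If $B$ is Hermitian over $\FF_{q^2}$, $r^2=1$, and $\eta=\pm1$, then $\eta\delta^{e-1}=1$.
\item[(ii)] If $B$ is alternating over $\FF_q$ and $e$ is even, then $\eta\delta$ is a square in $\FF_q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $rNr^{-1}=\delta N$, the element $r$ induces a similitude $r_e$ of $M_e$ with multiplier $\eta\delta^{e-1}$. Hence $(\eta\delta^{e-1})^{\dim M_e}$ equals $\det(r_e)^{q+1}=1$ in (i), and equals $\det(r_e)^2$ in (ii).
\end{proof}

The following goes back to Wonenburger \cite{Wo}; see also \cite[Section 3.1]{KTV}.

\begin{proposition} \label{Won}
\begin{enumerate}
\item[(i)] Let $g\in\GL(V)$ be similar to $zg^{-1}$ for a scalar $z$. Then $V$ is a direct sum of cyclic submodules with minimal polynomials $f^e$, where $f$ is irreducible and invariant under $t\mapsto z/t$, or is a product of two irreducibles interchanged by this map. On a summand with generator $v$, the involution $h(g)v\mapsto h(zg^{-1})v$ conjugates $g$ to $zg^{-1}$.
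\item[(ii)] Let $g\in\gO(V)$. Then $V$ is an orthogonal sum of $g$-stable subspaces, each having an isometric involution which reverses $g$, and each of one of three kinds: a Jordan block of odd size $e$ with eigenvalue $\pm1$; a pair of equal Jordan blocks of even size $e$ with eigenvalue $\pm1$; or a cyclic summand as in (i), with $z=1$ and without eigenvalue $\pm1$.
\end{enumerate}
\end{proposition}

We call $e$ the \emph{exponent} of a summand, and call a Jordan block of odd size with eigenvalue $\pm1$ an \emph{odd block}. When $z=1$, a reversing involution has trace $\pm1$ on an odd block, and we may choose the sign by multiplying by $-1$ on that block. On every other summand it has trace $0$. Indeed, it anticommutes with $g-g^{-1}$, which is either invertible there or nilpotent with blocks of even size.

\subsection{Centralizers in reductive groups}

Let $G$ be simple and adjoint, let $s\in G$ be semisimple, and put $M=C_G(s)^\circ$. The class of $s$ is described by a point of the fundamental alcove, and $M$ has as a base a proper subset $J$ of the extended Dynkin diagram. The group $C_G(s)/M$ is the stabilizer of this point in the fundamental group, which acts by symmetries of the diagram, and $s$ generates $\pi_0(Z(M))$ \cite{Bo, MS}. If $M$ is semisimple, then $Z(M)=\langle s\rangle$, and its order is the mark of the omitted node. Nodes are numbered as in Bourbaki, the additional node being $0$.

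An element of a connected reductive group is \emph{distinguished} if it centralizes no non-central torus. The next facts are taken from \cite[Chapter 5]{Ca} and \cite[Chapters 17 and 22]{LS}. Part (ii) is read off by comparing the component groups listed in \cite{LS} for corresponding unipotent and nilpotent elements.

\begin{proposition} \label{Facts}
Let $u$ be a unipotent element of a simple adjoint group $M$.
\begin{enumerate}
\item[(i)] If $u$ is distinguished, then it is a Richardson element of a unique distinguished parabolic subgroup $P$, and $C_M(u)\subset P$. There are two exceptions, both for $p=3$: one class in $G_2$ and one in $E_8$, each with connected centralizer.
\item[(ii)] Let $Q$ be the unipotent radical of $P$ in (i). Then $C_Q(u)$ is connected, unless $p$ is bad for $M$ and $u$ is regular, or $p=3$ and $u$ has class $E_8(a_1)$ or $E_8(a_3)$. In these cases $\pi_0(C_Q(u))$ has order $p$ and $\pi_0(C_M(u))$ is cyclic; for regular $u$ it is generated by $u$.
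\item[(iii)] For the distinguished classes $E_6(a_1)$ and $E_6(a_3)$ of $E_6$, the group $\pi_0(C_M(u))$ has order $1$ and $2$. For the distinguished classes of $E_7$ it is a subgroup of $S_3$. The other classes of $E_7$ for which it has even order are $D_4(a_1)+A_1$ and
$$A_2,\ A_2+A_1,\ D_4(a_1),\ A_3+A_2,\ A_4,\ A_4+A_1,\ D_5(a_1),\ E_6(a_3),\ E_6(a_1).$$
\end{enumerate}
\end{proposition}

\section{Reduction to distinguished elements} \label{Reduction}

A \emph{Chevalley involution} of a connected reductive group $G$ is an automorphism which inverts a maximal torus $T$. Such automorphisms exist and are involutions. Those inverting $T$ form one coset of $\Ad(T)$ and one $T$-conjugacy class. We say that a Chevalley involution is \emph{adapted} to $g=su$ if it reverses $g$ and inverts a maximal torus containing $s$. We call $g\in G^F$ \emph{symmetric} if some rational Chevalley involution is adapted to it.

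The Chevalley involutions of $G$ and of its adjoint quotient $G_{\rm ad}$ correspond bijectively, so symmetry depends only on the image of $g$ in $G_{\rm ad}$. It can be tested on one simple factor from each $F$-orbit, after replacing $F$ by a power.

\begin{lemma} \label{Levi}
Let $g\in G^F$, let $T_0$ be an $F$-stable maximal torus of $C_G(g)$, and let $L=C_G(T_0)$. Then $g$ is distinguished in $L$. If $g$ is symmetric in $L$, then some rational Chevalley involution of $G$ is adapted to $g$ and inverts $T_0$.
\end{lemma}
\begin{proof}
The first claim follows from the maximality of $T_0$. Let $\theta$ be a rational Chevalley involution of $L$ adapted to $g$, inverting a maximal torus $T\ni s$. Then $T\supset T_0$, and $\theta$ extends to a Chevalley involution of $G$ inverting $T$. The extensions of $\theta$ form a single orbit under multiplication by the connected group $Z(L)/Z(G)$, so one of them is rational.
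\end{proof}

The next result is a version of the factorization theorems of Wonenburger \cite{Wo} and of Roche and Vinroot \cite{RV}.

\begin{proposition} \label{Classical}
If all simple factors of $G$ are classical, and no power of $F$ induces triality on a factor, then every $g\in G^F$ is symmetric. The involution may be chosen to invert any given $F$-stable maximal torus of $C_G(g)$.
\end{proposition}
\begin{proof}
By Lemma \ref{Levi} we may assume that $G$ is simple and adjoint and that $g$ is distinguished. In type $A$, the element $g=u$ is regular unipotent. The cyclic module $k[u]$ has a non-degenerate symmetric form for which $u$ is self-adjoint, and the inverse of the adjoint map is a Chevalley involution reversing $u$. All such involutions lie in one coset of the connected unipotent group $C_G(u)$. They are therefore conjugate under it, and one of them is rational.

In the other types, lift $g$ to a rational similitude of the natural module, taken in $\SO(V)$ in type $B$. Its semisimple part has at most two eigenvalues $\pm a$, with non-degenerate eigenspaces, at most one of which has odd dimension. Each eigenspace is an orthogonal sum of Jordan blocks of $u$, which are even in the symplectic case and odd in the orthogonal case. We may choose these blocks and their generators to be permuted by $F$.

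Apply Proposition \ref{Won}(i) to $u$ on each block. This gives a rational involution $t$, which is an anti-isometry in the symplectic case and an isometry in the orthogonal case. In the latter case choose the signs, compatibly with $F$, so that $t$ has trace $0$ or $\pm1$ on each eigenspace. Then $t$ inverts a maximal torus of the isometry group of each eigenspace, namely a product of rotation groups of planes on which $t$ is a reflection. Hence $\Ad(t)$ is adapted to $g$.
\end{proof}

We will pass from adjoint groups to simple groups using the following observation, whose proof is in the spirit of \cite{ST}.

\begin{lemma} \label{Adjust}
Let $G$ be adjoint, and suppose that its simply connected cover $\tilde G$ has center $\langle z\rangle$ of order $2$. Let $g\in G^F$ be reversed by an involution $\theta\in G^F$ which inverts an $F$-stable maximal torus $T_0$ of $C_G(g)$. If $z\in C_{\tilde G}(\tilde g)^\circ$ for a lift $\tilde g$, then $g$ is reversed by an involution in the image of $\tilde G^F$.
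\end{lemma}
\begin{proof}
The element $z$ lies in every maximal torus of $C_{\tilde G}(\tilde g)^\circ$, so the preimage of $T_0$ is connected. The preimage of $\theta T_0$ therefore has a rational point. Every element of $\theta T_0$ is an involution reversing $g$.
\end{proof}

\section{The canonical parabolic subgroup} \label{Parabolic}

Let $u$ be a distinguished unipotent element of a connected reductive group $M$, with $P$ and $Q$ as in Proposition \ref{Facts}. Every automorphism which sends $u$ to $u^{\pm1}$ preserves $P$. This is our substitute for the invariance of the subspaces $W$ in \cite{GSV}.

Let $\lambda$ be a cocharacter of $[M,M]$ which defines $P$ and has weights $0$ and $2$ on the simple roots. It is unique up to $Q$-conjugacy, and it can be chosen rational when $u$ is rational. Let $Q_2$ be generated by the root subgroups of weight at least $4$, and let $\cT$ be the set of $Q$-conjugates of $\lambda(i)$ which reverse $u$.

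\begin{lemma} \label{Tau}
The set $\cT$ is a single $C_Q(u)$-orbit, and is stable under all automorphisms sending $u$ to $u^{\pm1}$. If $u$ is rational and $\lambda(-1)=1$, then $\cT$ is $F$-stable.
\end{lemma}
\begin{proof}
As $u$ is Richardson and $P$ is distinguished, $\dim C_Q(u)\le\dim Q/Q_2$. The $Q$-class of $u$ is closed and lies in $uQ_2$, so it equals $uQ_2$. Now $\lambda(i)$ inverts $Q/Q_2$. Hence some element of $\lambda(i)Q$ reverses $u$, and its semisimple part lies in $\cT$. Two elements of $\cT$ differ by an element of $C_Q(u)$, so they are conjugate under this unipotent group. The remaining claims follow from the uniqueness of $P$ and $\lambda$, and from $\lambda(i^q)=\lambda(i)^{\pm1}$.
\end{proof}

\begin{lemma} \label{Odd}
Let $F$ be an automorphism of a finite group $\Pi$, and let $\Pi_0$ be an $F$-stable subgroup of index $2$. Let $N\subset Z(\Pi_0)$ be an $F$-stable normal subgroup of $\Pi$ of odd prime order. Let $\theta\in\Pi\setminus\Pi_0$ be an involution such that $\theta N$ is $F$-stable and central in $\Pi/N$. If $F$ fixes an element of $\Pi\setminus\Pi_0$, then it fixes an $N$-conjugate of $\theta$.
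\end{lemma}
\begin{proof}
If $\theta$ centralizes $N$, it is the only involution in $\theta N$. Otherwise $D=N\langle\theta\rangle$ is dihedral, and $N$ acts simply transitively on $\theta N$. Then $\Pi=D\times C_{\Pi_0}(\theta)$, and both factors are $F$-stable because the second is $C_\Pi(D)$. Project the fixed element to $D$.
\end{proof}

\begin{proposition} \label{Dist}
Let $X$ be simple and adjoint, of exceptional type or of type $D_4$. Let $g\in X^F$ be distinguished, and not in the excluded class of $E_8$ in Proposition \ref{Facts}(i). If some rational automorphism of $X$ reverses $g$, then $g$ is symmetric.
\end{proposition}
\begin{proof}
The group $M=C_X(s)^\circ$ is semisimple and $u$ is distinguished in it. Let $d$ be the order of $s$, and let $U=C_X(g)^\circ$, which is unipotent. Let $\Pi$ be the group of automorphisms sending $g$ to $g^{\pm1}$, taken modulo $U$, and let $\Pi_0$ be the subgroup fixing $g$. Call an element of $\Pi$ \emph{good} if it is represented by a Chevalley involution adapted to $g$. By Lang's theorem it suffices to find a good element fixed by $F$.

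For the excluded class of $G_2$ we have $|\Pi|=2$, and all non-trivial involutions of $G_2$ are Chevalley involutions. So we may assume that $P$, $Q$, and $\lambda$ are defined.

\smallskip
\noindent\emph{Case 1: the Weyl group of $M$ contains $-1$.} Here either $M=X\ne E_6$, or $d=2$ and $M$ is one of
$$A_1^2,\quad B_4,\quad C_3A_1,\quad A_1^4,\quad D_6A_1,\quad D_8,\quad E_7A_1.$$
We claim that $\lambda(i)$ induces a Chevalley involution on each factor of $M$. This is clear for $A_1$ and $G_2$. It holds for $C_3$, where $\lambda(i)$ has eigenvalues $\pm i$. In an orthogonal factor, $\lambda(i)$ has trace $(-1)^m$ on a block of size $2m+1$. The partitions which occur are
\begin{gather*}
(7,1),\ (5,3);\qquad (9),\ (5,3,1);\qquad (11,1),\ (9,3),\ (7,5);\\
(15,1),\ (13,3),\ (11,5),\ (9,7),\ (7,5,3,1),
\end{gather*}
and in each case the total trace is $0$ or $1$, as required.

For the other factors write $\lambda(i)=\mu(-1)$, where $\mu=\lambda/2$ is a coweight. Give the short coroots norm $2$. Then $2(\mu,\mu)$ is the Dynkin index of the class, whose values are \cite{Dy}
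$$\begin{array}{ll}
F_4: & 156,\ 60,\ 36,\ 12;\\
E_7: & 399,\ 231,\ 159,\ 111,\ 63,\ 39;\\
E_8: & 1240,\ 760,\ 520,\ 400,\ 280,\ 232,\ 184,\ 160,\ 120,\ 88,\ 40.
\end{array}$$
Thus $(\mu,\mu)$ is congruent modulo $4$ to $2$, $7/2$, and $0$, respectively. This residue depends only on the class of $\mu(-1)$, which is non-trivial. The residues of the classes are as follows: $2$ for $C_3A_1$ and $0$ for $B_4$ in $F_4$; $7/2$ for $A_7$, $3/2$ for $E_6T_1$, and an integer for $D_6A_1$ in $E_7$; $0$ for $D_8$ and $2$ for $E_7A_1$ in $E_8$. In each case the first class is that of the Chevalley involution, which proves the claim.

The elements of $\cT$ therefore invert maximal tori of $M$, and are Chevalley involutions of $X$ adapted to $g$. In particular $\lambda(-1)=1$, so $\cT$ is $F$-stable. If $C_Q(u)$ is connected, we are done by Lemma \ref{Tau}. Otherwise $\Pi_0=\pi_0(C_M(u))$ is a central extension of a cyclic group, so is abelian, and Lemma \ref{Odd} applies with $N=\pi_0(C_Q(u))$.

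\smallskip
\noindent\emph{Case 2: the Weyl group of $M$ does not contain $-1$, and no component of $u$ has class $E_6(a_3)$.} The possibilities for $M$ are these.
$$\begin{array}{c|l}
d & M\\ \hline
1 & E_6\\
2 & A_5A_1\subset E_6,\quad A_7\subset E_7\\
3 & A_2\subset G_2,\quad A_2^2\subset F_4,\quad A_2^3\subset E_6,\quad A_5A_2\subset E_7,\quad A_8,\ E_6A_2\subset E_8\\
4 & A_3A_1\subset F_4,\quad A_3^2A_1\subset E_7,\quad A_7A_1,\ D_5A_3\subset E_8\\
5,\ 6 & A_4^2,\ A_5A_2A_1\subset E_8
\end{array}$$
The components of $u$ are regular, or of class $(7,3)$ in $D_5$ or $E_6(a_1)$ in $E_6$. Hence $N=C_M(u)/U$ is cyclic and is generated by the image of $g$. It equals $\langle s\rangle$, except that it has order $3$ when $M=E_6$, $p=3$, and $u$ is regular.

We first show that each factor of $M$ has a Chevalley involution reversing the component of $u$. For classical factors this is Proposition \ref{Classical}. In the adjoint group $E_6$, the centralizer of $u$ has no element of order $2$, so $u$ is reversed by an outer involution $\varphi$. It is a Chevalley involution unless its fixed group has type $F_4$. It stabilizes $P$, and hence a maximal torus and a Borel subgroup of $P$ containing it \cite{St}. If the fixed group has dimension $52$, then $\varphi$ acts trivially on all $24$ root spaces which it stabilizes. It then acts trivially on the summand of $Q/Q_2$ belonging to $\alpha_2$, or to $\alpha_2$ and $\alpha_2+\alpha_4$ for the class $E_6(a_1)$. But $u$ has a non-zero component in this summand, which $\varphi$ must negate.

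Thus there is a good element $\theta$. The Chevalley involutions inverting maximal tori of $M$ all lie in $\theta M$, so the good elements are exactly those of $\theta N$. This set is stable under $F$ and under conjugation by $\Pi$. If $N$ is trivial we are done, and if $|N|$ is $3$ or $5$ we apply Lemma \ref{Odd}.

So let $d$ be even, and write
\begin{equation} \label{j}
F(\theta)=\theta s^j \quad\text{in } \Pi.
\end{equation}
Let $\ell$ be the space of highest $\lambda$-weight in the $(-1)$-eigenspace of $s$ on $\mathrm{Lie}(X)$. It is a line: for regular $u$ it is the highest root space in that eigenspace, and for $D_5A_3$ the eigenspace is the tensor product of the orthogonal modules of dimensions $10$ and $6$. The line depends only on $P$, so it is stable under $\theta$ and $F$. Now $\theta$ and $F(\theta)$ act on $\ell$ by the same sign, $U$ acts trivially, and $s$ acts by $-1$. Hence
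\begin{equation} \label{jeven}
j \text{ is even.}
\end{equation}
This settles $d=2$. For $d=4$ and $d=6$ all automorphisms of $X$ are inner. If $C_X(s)=M$, then every reversing element of $\Pi$ is good, and we are done.

There remains $M=A_3^2A_1\subset E_7$, where $\Pi_0=\langle s,c\rangle$ and $c$ interchanges the two factors $A_3$. The eigenspaces of $s$ on $\mathrm{Lie}(X)$ for $i$ and $-1$ are
\begin{equation} \label{grading}
\fg_1=k^4\otimes k^4\otimes k^2, \qquad \fg_2=\Lambda^2k^4\otimes\Lambda^2k^4,
\end{equation}
and $\fg_3$ is dual to $\fg_1$. Represent $c$ by a $2$-element, so that $c^2\in\langle s\rangle$. It acts on $\fg_2$ as a multiple of the interchange of the factors, and preserves the invariant form. So $c^2$ is trivial on $\fg_2$, and after replacing $c$ by $cs$ if necessary we have $c^2=1$.

Now $c$ acts on $\fg_1$ as plus or minus the interchange of the first two factors. The dimensions of its two eigenspaces on $\fg_1\oplus\fg_3$ therefore differ by $16$. As $s^2$ is $-1$ on this space and $1$ on $\fg_0\oplus\fg_2$, the involutions $c$ and $cs^2$ have fixed spaces of different dimensions. They are the only involutions in $c\langle s\rangle$, so $F(c)=c$ in $\Pi$. Thus $F$ is trivial on $\Pi_0$. It fixes a reversing element by hypothesis, so it fixes $\theta$.

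\smallskip
\noindent\emph{Case 3: a component of $u$ has class $E_6(a_3)$.} Then $M$ is $E_6$ or $E_6A_2$, and $C_M(u)/U=\langle s\rangle\times\langle a\rangle$ with $a$ of order $2$. Represent $a$ by a rational involution. Since $C_U(a)$ is connected, the rational involutions in $aU$ are conjugate under $U^F$. So we may assume that the given rational automorphism fixes $a$. It then reverses $ag$, which is distinguished, and $C_X(as)^\circ$ has type $A_5A_1$ or $A_5A_2A_1$. By Case 2, $ag$ is symmetric, and an involution adapted to $ag$ is adapted to $g$.
\end{proof}

\begin{proposition} \label{Adjoint}
Let $G$ be adjoint of type $G_2$, $D_4$, $F_4$, $E_7$, or $E_8$. Every real element $g$ of $G^F$ is strongly real in $G^F$. In type $E_7$, the reversing involution can be chosen to be a Chevalley involution which is adapted to $g$ and inverts an $F$-stable maximal torus of $C_G(g)$.
\end{proposition}
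\begin{proof}
Choose an $F$-stable maximal torus $T_0$ in an $F$-stable Borel subgroup of $C_G(g)^\circ$. Such pairs are conjugate under the rational points of $C_G(g)^\circ$, so some $r\in G^F$ reverses $g$ and normalizes $T_0$. The Levi subgroup $L=C_G(T_0)$ has at most one simple factor not of type $A$, and this factor is stable under $F$ and $r$. Propositions \ref{Classical} and \ref{Dist} show that $g$ is symmetric in $L$. Now apply Lemma \ref{Levi}, noting that the Chevalley involutions of $G$ are inner.

This argument omits the excluded class of $E_8$. There $C_G(g)$ is unipotent, so every $2$-element reversing $g$ is an involution.
\end{proof}

\section{Main results} \label{Main}

\subsection{Linear, unitary, and symplectic groups}

\begin{proposition} \label{Linear}
For $n>2$, the group $\PSL_n(q)$ has a weakly real class if and only if $n$ and $q-1$ have the same $2$-part.
\end{proposition}
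\begin{proof}
Suppose that the $2$-parts differ, and let $g\in\SL_n(q)$ be similar to $zg^{-1}$, where $z\in\FF_q$ and $z^n=1$. If $z$ is a square, apply Proposition \ref{Won}(i) to the real element $g/\sqrt z$. We get an involution $r$ with $rgr=zg^{-1}$, which may be taken to have trace $0$ when $n$ is even. If $n$ is odd, one of $\pm r$ has determinant $1$. If $4\mid n$, then $\det r=1$. If $n\equiv2\md4$, then $i\in\FF_q$ and $\det(ir)=1$.

If $z$ is not a square, then the $2$-part of $q-1$ divides $n$, and hence divides $n/2$. Take $r$ as in Proposition \ref{Won}(i), and consider a summand of dimension $2l$. If $f\neq t^2-z$, then $r$ anticommutes with the invertible map $g-zg^{-1}$, so $\det r=(-1)^l$, while $\det g=z^l$. If $f=t^2-z$, then $r$ is linear over $\FF_q[s]=\FF_{q^2}$, so $\det r=1$, while $\det g=(-z)^l$. On the whole space, therefore, $\det r=\det(rg)=(-z)^{n/2}=1$.

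Now suppose that the $2$-parts are equal to $2$. Let $g$ have elementary divisors $(t-1)^2$ and $(n-2)/2$ copies of $t^2+1$. Its centralizer contains elements of every determinant, so $g$ is real in $\SL_n(q)$. If the image of $g$ were strongly real, some $r\in\SL_n(q)$ with $r^2=\pm1$ would reverse $g$. As $r$ stabilizes the line fixed by $g$ and $-1$ is not a square, $r^2=1$. Then $r$ has trace $0$ and determinant $-1$, a contradiction.

Finally suppose that the $2$-parts are equal and at least $4$. Let $z$ generate the Sylow $2$-subgroup of $\FF_q^\times$, and let
$$g=A\oplus I_{n/2-1}\oplus zI_{n/2-1},$$
where $A$ has characteristic polynomial $t^2-z$. Then $\det g=-z^{n/2}=1$, and $zg^{-1}$ is the only scalar multiple of $g^{-1}$ similar to $g$. The matrices $r$ conjugating $g$ to $zg^{-1}$ act on the first summand by an arbitrary $\xi\in\FF_q[A]^\times$ and interchange the other two. Some of them have determinant $1$, so the image of $g$ is real.

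Suppose that $r^2$ is a scalar $c$. The norm of $\xi$ is $c$ if $c$ is a square and $-c$ otherwise, and $r$ has determinant $(-c)^{n/2-1}$ on the last two summands. Thus $\det r$ is $-c^{n/2}$ if $c$ is a square and $c^{n/2}$ otherwise. Neither equals $1$, because $c^{n/2}$ has odd order exactly when $c$ is a square.
\end{proof}

\begin{proposition} \label{Unitary}
If $n\geq3$ and $n\neq4$, then $\PSU_n(q)$ has a weakly real class.
\end{proposition}
\begin{proof}
Let $u$ be unipotent, of type $(2,1^{n-2})$ for odd $n$ and $(3,2,1^{n-5})$ for even $n$. It is real in $\U_n(q)$, and it has a block of size $1$, so it is real in $\SU_n(q)$. Suppose that $r\in\SU_n(q)$ reverses $u$ and that $r^2$ is a scalar. This scalar is $\xi^2$ for some $\xi\in\FF_{q^2}$, and $r/\xi$ is an involution with multiplier $\eta=\pm1$. Lemma \ref{Det}(i) gives $\eta=-1$ from $e=2$, and $\eta=1$ from $e=1$ or $e=3$.
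\end{proof}

\begin{proposition} \label{Symplectic}
The group $\PSp_{2n}(q)$ has a weakly real class if and only if $n\geq4$ and $q\equiv3\md4$.
\end{proposition}
\begin{proof}
For $q\equiv1\md4$ every element is strongly real \cite{VG}, so let $q\equiv 3\md4$ and $g\in\Sp_{2n}(q)$. Suppose that, for the eigenvalues $\pm1$, all Jordan blocks of even size have even multiplicity. Then $-1$ lies in the connected centralizer of $g$, and the image of $g$ is strongly real by Proposition \ref{Classical} and Lemma \ref{Adjust}.

Otherwise $g$ is not real in $\Sp_{2n}(q)$, by Lemma \ref{Det}(ii). If its image is real, then $rgr^{-1}=-g^{-1}$ for some $r$, and $r$ interchanges the generalized eigenspaces $V_1$ and $V_{-1}$, which are non-zero. If $n\le3$, their orthogonal complement $W$ has dimension at most $2$, and $g=-g^{-1}$ on $W$. The symplectic involution equal to $r$ on $V_1$, to $r^{-1}$ on $V_{-1}$, and to $1$ on $W$ then conjugates $g$ to $-g^{-1}$.

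If $n\geq4$, take $g=g_1\oplus(-g_1^{-1})\oplus iv$. Here $g_1\in\Sp_2(q)$ and $v\in\U_{n-2}(q)\subset\Sp_{2n-4}(q)$ are transvections, and $i$ is a unitary scalar. Since $v$ is real in $\U_{n-2}(q)$, the element $g$ is conjugate to $-g^{-1}$, though not to $g^{-1}$. If $rgr^{-1}=-g^{-1}$ and $r^2=\pm1$, then on the last summand $r$ commutes with $i$ and reverses $v$. So $r$ or $ir$ is an involution in $\U_{n-2}(q)$ reversing $v$, contrary to Lemma \ref{Det}(i).
\end{proof}

\subsection{Orthogonal groups}

Let $V$ be an orthogonal space of dimension $n$ over $\FF_q$. The group $\Omega=\Omega(V)$ is the kernel of the spinor norm on $\SO(V)$. An involution in $\SO(V)$ lies in $\Omega$ exactly when its $(-1)$-eigenspace has square discriminant. Given $g\in\Omega$, let $t$ be the sum of the involutions in Proposition \ref{Won}(ii). A \emph{sign change} is an element which is $-1$ on one odd block and $1$ on the other summands.

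We will use the following remark. Suppose that $g$ has a summand of odd exponent $e$ without eigenvalue $\pm1$. The isometries of this summand which are polynomials in $s$ form a cyclic group, which centralizes $g$ and is inverted by $t$. A generator acts as the sum of $e$ copies of a generator of $\U_1(q^l)\subset\SO^-_{2l}(q)$ or $\GL_1(q^l)\subset\SO^+_{2l}(q)$, so it has non-trivial spinor norm. In this situation we can change the spinor norm of $t$ without changing its determinant.

\begin{proposition} \label{OrthA}
If $n$ is odd or divisible by $4$, then $\POm(V)$ has no weakly real class.
\end{proposition}
\begin{proof}
We can arrange that $\det t=1$, by changing the sign of $t$ if $n$ is odd and by taking trace $0$ if $4\mid n$. If the remark applies, then $g$ is strongly real in $\Omega$.

Suppose next that two odd blocks have the same size and eigenvalue. Their sum is $V_0\otimes V_2$, where $V_0$ is an odd block and $V_2$ is a plane on which $g$ acts trivially. Choose $t$ there to be the tensor product of a reversing involution with a reflection; this has trace $0$, so we can still arrange that $\det t=1$. Then $t$ inverts $\SO(V_2)$, on which the spinor norm of $V$ is non-trivial. Again $g$ is strongly real in $\Omega$.

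In the remaining case, for each odd $e$ the space $M_e$ attached to $u$ is a sum of at most two lines, on which $s$ acts by distinct signs. The kernel of $C_{\gO(V)}(u)\to\prod_{e\text{ odd}}\gO(M_e)$ is generated by unipotent elements, so it lies in $\Omega$. An element of $C_{\gO(V)}(u)$ which stabilizes each of these lines is therefore congruent modulo $\Omega$ to a product of sign changes. This applies to all of $C_{\gO(V)}(g)$. The product of $t$ with any sign changes is an involution, so if $g$ is real in $\Omega$, it is strongly real there.

It remains to suppose that $4\mid n$ and $rgr^{-1}=-g^{-1}$ for some $r\in\Omega$. If two odd blocks have different discriminants, then two sign changes alter the spinor norm of $t$, and we are done. So let all odd blocks have the same discriminant. The element $x=tr\in\SO(V)$ commutes with $u$ and sends $s$ to $-s$, so it interchanges the two lines in each non-zero $M_e$ with $e$ odd. The odd blocks thus come in pairs, and the number of pairs is even because $\det g=1$.

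Let $w$ be an isometric involution which commutes with $u$, interchanges the blocks in each pair, and is trivial on the other summands. Its $(-1)$-eigenspace has even dimension and square discriminant, so $w\in\Omega$. Now $xw$ is congruent to a product of sign changes. Their number is even as $\det(xw)=1$, so $xw\in\Omega$. Hence $t=xr^{-1}\in\Omega$.
\end{proof}

\begin{proposition} \label{OrthB}
Let $n=4m+2$, $m\geq1$. The group $\POm^+_n(q)$ has a weakly real class if and only if $q\equiv5\md8$. The group $\POm^-_n(q)$ has one if and only if $q\equiv3\md4$.
\end{proposition}
\begin{proof}
There is no weakly real class in $\POm^+_n(q)$ for $q\equiv3\md4$, nor in $\POm^-_n(q)$ for $q\equiv1\md4$, by \cite[Proposition 3.1]{KTV}. There is one in $\POm_n^-(q)$ for $q\equiv3\md4$, by \cite[Theorem 3.6]{KTV}. So let $V$ be split and $q\equiv1\md4$.

Suppose that $g\in\Omega$ has an odd block. On each odd block, choose $t$ to have a $(-1)$-eigenspace of even dimension. On the odd blocks and on the summands of even exponent, $t$ stabilizes a maximal totally isotropic subspace, and its $(-1)$-eigenspace is hyperbolic. As $-1$ is a square, $t\in\Omega$ if there are no other summands. If there are, we correct the determinant by a sign change and the spinor norm by the remark. So $g$ is strongly real in $\Omega$.

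Now suppose that $g$ has no odd block. Its centralizer in $\gO(V\otimes k)$ is connected and $\det t=-1$, so $g$ is not real in $\Omega$. Its image is therefore real only if $g$ is conjugate to $-g^{-1}$, which we assume.

We claim that some involution $r\in\gO(V)$ satisfies $rgr=-g^{-1}$. Write $V=(W\oplus W^*)\perp V'$, where $W$ is the generalized $i$-eigenspace. On $W$, apply Proposition \ref{Won}(i) to $ig$, and extend by duality to $W^*$. On $V'\otimes k$, the sum of the generalized eigenspaces for $a^{\pm1}$ must be interchanged with the different sum for $-a^{\pm1}$. The required involutions of $V'\otimes k$ thus form a single orbit under the centralizer of $g$, and one of them is rational. This proves the claim.

If $r$ is any such involution, then $(rg)^2=-1$. An isometry with square $-1$ has totally isotropic eigenspaces, so it has determinant $1$ and spinor norm $i^{n/2}$. It lies in $\Omega$ if and only if $q\equiv1\md8$. In that case $rg\in\Omega$, and the image of $g$ is strongly real. If $q\equiv5\md8$, then no element of $\Omega$ with square $\pm1$ conjugates $g$ to $-g^{-1}$, so the image of $g$ is not strongly real.

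For an example when $q\equiv5\md8$, let $g$ stabilize two complementary totally isotropic subspaces and act on one as $iI_{2m-1}\oplus A$. Here $A$ has characteristic polynomial $t^2-z$ with $z$ a non-square. The spinor norm of $g$ is the square $-zi^{2m-1}$. The element $g$ is semisimple, has no eigenvalue $\pm1$, and has the same characteristic polynomial as $-g^{-1}$, so the two are conjugate in $\gO(V)$. The involution $r$ above has determinant $1$, and we can correct its spinor norm by an element of $\GL(W)$, which centralizes $g$. Hence the image of $g$ is real.
\end{proof}

\subsection{Groups of type $E_6$}

\begin{proposition} \label{E6}
The simple groups $E_6(q)$ and ${}^2E_6(q)$ have weakly real classes.
\end{proposition}
\begin{proof}
Let $G$ be adjoint of type $E_6$, with $F$ split or twisted. Let $\sigma$ be the standard graph automorphism, which is rational, and let $H=G^\sigma$, of type $F_4$. Take $g=su\in H^F$ with $s$ of order $4$, $C_H(s)$ of type $A_3A_1$, and $u$ regular in $C_H(s)$. Let $\theta\in H$ be a Chevalley involution of $H$ adapted to $g$. By (\ref{jeven}), the integer $j$ in (\ref{j}) is $0$ or $2$. Twisting the rational class of $g$ by $s$ replaces $F$ by $\Ad(s)\circ F$, which changes $j$ by $2$. So we may assume that $j=2$.

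The group $M=C_G(s)$ is connected, as the order of $s$ is prime to $3$. Its base omits the nodes $3$ and $5$, both of mark $2$. Using $\alpha_3$ and $\alpha_5$ as coordinates,
$$Z(M)=\{(x,y)\mid x^2y^2=1\},\qquad Z(M)^\circ=\{xy=1\},\qquad s=(i,i).$$
The element $u$ is regular in $M$, so $C_G(g)=Z(M)\times U$ with $U$ connected and unipotent. The involution $\theta$ represents the longest element $-\sigma$ of the Weyl group of $G$. It therefore acts on $Z(M)$ by $(x,y)\mapsto(y^{-1},x^{-1})$.

Since $s^2\in Z(M)^\circ$, the coset $\theta Z(M)^\circ U$ is $F$-stable, and $g$ is real in $G^F$. The element $\theta\cdot(x,y)$ is an involution only when $x=y$, that is, when $(x,y)\in\langle s\rangle$. So every involution reversing $g$ lies in one of the four cosets $\theta s^aU$. As $F$ sends $\theta s^aU$ to $\theta s^{a+2}U$, no such involution is rational. Finally, the simple group is normal of index $1$ or $3$ in $G^F$. It therefore contains $g$ and a $2$-element reversing $g$.
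\end{proof}

\subsection{Groups of type $E_7$}

\begin{proposition} \label{E7}
The simple group $E_7(q)$ has no weakly real class.
\end{proposition}
\begin{proof}
Let $G$ be adjoint of type $E_7$, and let $\tilde G$ be its simply connected cover, with center $\langle z\rangle$. Tildes denote lifts and preimages. The simple group $S$ is the image of $\tilde G^F$. Let $g=su\in S$ be reversed by a $2$-element $r\in S$, and take $\tilde g$ and $\tilde r$ rational. Put $M=C_G(s)^\circ$ and $H=C_{\tilde G}(\tilde g)^\circ$, and let $\theta\in G^F$ be given by Proposition \ref{Adjoint}.

By Lemma \ref{Adjust} we may assume that $z\notin H$. We may also assume that $\theta\notin S$. Then $c=\theta r$ centralizes $g$, and $F(\tilde c)=z\tilde c$.

\smallskip
\noindent\emph{Step 1: the case $s=1$.} The coset $\tilde cH$ is not $F$-stable, and neither is any odd power of it. So $\pi_0(C_G(u))$ has even order.

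If $u$ is distinguished, then $C_Q(u)$ is connected, and $\cT$ defines a central involution of the group $\Pi$ by Lemma \ref{Tau}. By Proposition \ref{Facts}(iii), all $2$-elements of $\Pi$ are involutions. Hence $r^2=1$.

The nine classes displayed in Proposition \ref{Facts}(iii) meet a Levi subgroup of type $E_6$ or $A_6$. The connected center of such a Levi subgroup of $\tilde G$ contains $z$, so these classes do not occur.

This leaves $D_4(a_1)+A_1$. A scalar multiple of $\tilde c$ is a rational similitude of the $56$-dimensional symplectic module, which commutes with $u$ and has non-square multiplier. The module restricts to $D_4A_1$ as
$$(8\otimes2)\oplus 2\,(8'\otimes1)\oplus2\,(8''\otimes1)\oplus4\,(1\otimes2).$$
So modulo $2$, the multiplicities of the Jordan blocks of $u$ are those of $(J_5\oplus J_3)\otimes J_2$. This has type $(6,4,3,3)$ for $p=3$, type $(5,5,4,2)$ for $p=5$, and type $(6,4,4,2)$ otherwise. In each case an even size has odd multiplicity, contrary to Lemma \ref{Det}(ii). From now on let $s\neq1$.

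\smallskip
\noindent\emph{Step 2: $F$ acts trivially on $\pi_0(C_{\tilde M}(u))$.} The group $\pi_0(Z(\tilde M))$ is generated by the rational elements $z$ and $\tilde s$. A factor $K$ of type $A$ satisfies $C_K(u)=Z(K)C_K(u)^\circ$. A factor $E_6$ would give $z\in H$. So we need only consider a factor $K=\Spin_{2l}$ with $4\le l\le6$, of which there is at most one.

If the odd Jordan blocks of $u$ in $K$ have distinct sizes, there are at most two of them, and again $C_K(u)=Z(K)C_K(u)^\circ$. If an odd size is repeated, then $C_K(u)^\circ$ contains the kernel of $\Spin_{2l}\to\SO_{2l}$. In that case $\pi_0(C_K(u))$ is the component group in $\SO_{2l}$, which is detected by the determinants on the spaces $M_e$. So $F$ acts trivially on it unless $F$ induces triality, and for $l=4$ it has order at most $2$. This proves the claim.

It follows that $c\notin M$, and that
\begin{equation} \label{stable}
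\text{every coset of $H$ in $\tilde r\,C_{\tilde M}(u)$ is $F$-stable.}
\end{equation}

\noindent\emph{Step 3: the possibilities for $M$.} Since $c\notin M$, the base $J$ of $M$ is stable under the symmetry $(0\,7)(1\,6)(3\,5)$ of the extended diagram. The coset $rM$ contains an element acting on a maximal torus as minus this symmetry.

Since $z\notin Z(\tilde M)^\circ$, the rational span of $J$ contains a weight congruent to $\frac12(\alpha_2+\alpha_5+\alpha_7)$ modulo the root lattice. The only linear relation among $\alpha_0,\dots,\alpha_7$ is $\delta=0$, where
$$\delta=\alpha_0+2\alpha_1+2\alpha_2+3\alpha_3+4\alpha_4+3\alpha_5+2\alpha_6+\alpha_7.$$
So for some rational $x$, the expression $\frac12(\alpha_2+\alpha_5+\alpha_7)+x\delta$ has integral coefficients outside $J$. This cannot hold at both nodes $0,7$ or at both nodes $3,5$, and any other node forces $4x\in\mathbb Z$. Hence $J$ contains $\{0,2,3,5,7\}$ or $\{0,1,3,5,6,7\}$, and has one of the types
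$$A_7,\qquad D_4A_1^2,\qquad A_3^2A_1,\qquad A_3^2,\qquad A_1^5.$$
In each case we find an involution in $\tilde G^F$ whose image reverses $g$.

\smallskip
\noindent\emph{Step 4: type $A_7$.} Here $s^2=1$ and $\tilde M=\SL_8/\{\pm1\}$. If $u$ had a Jordan block of odd size, its centralizer in $\SL_8$ would be connected, and $z$ would lie in $H$. So all blocks are even. Apply Lemma \ref{Tau} in an $F$-stable Levi subgroup of $\tilde M$ in which $u$ is regular. We have $\lambda(-1)=1$ in $\tilde M$, so there is a rational involution in $\tilde M$ reversing $u$. Its image reverses $g$.

\smallskip
\noindent\emph{Step 5: type $D_4A_1^2$.} The centralizer of the factor $D_4$ has type $A_1^3$, and $T_1=Z(\tilde M)^\circ$ is a maximal torus of the third factor $K=\SL_2$. So $\tilde M=\Spin(V_8)\,\Spin(V_4)\,T_1$ lies in the $F$-stable subgroup $\Spin_{12}\cdot K$. The element $z$ is the product of $-1\in\Spin_{12}$ and $-1\in T_1$, so $-1\in\Spin_{12}$ does not lie in $H$.

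The element $r$ centralizes $T_1$ and interchanges the two factors of $\Spin(V_4)$. Hence $\tilde r\tilde M$ contains every element of $\Spin_{12}$ which stabilizes $V_8$ and $V_4$ with determinant $-1$ on each. As $r$ reverses $u$, it follows that $u$ has odd blocks on both spaces, and so at least two on each.

By Proposition \ref{Won}(ii) there is a rational involution $t\in\SO_{12}$ reversing $u$, with trace $2$ on each of $V_8$ and $V_4$. Its $(-1)$-eigenspaces there have dimensions $3$ and $1$. A lift $\tilde t\in\Spin_{12}$ is therefore an involution in $\tilde r\,C_{\tilde M}(u)$, and $F(\tilde t)=\pm\tilde t$. By (\ref{stable}) the sign is $+$.

\smallskip
\noindent\emph{Step 6: types $A_3^2A_1$, $A_3^2$, and $A_1^5$.} Here $\tilde M$ lies in the subgroup $K=K_1K_2K_3$ of type $A_3A_3A_1$ obtained by omitting node $4$, and $\tilde M=M_1M_2M_3$ with $M_j$ a Levi subgroup of $K_j$. We do not need $K$ to be $F$-stable. The center of $K$ is $\langle s_0\rangle\times\langle z\rangle$, where $s_0$ is the scalar $i\in K_1=\SL_4$. The $56$-dimensional module restricts to $K$ as
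\begin{equation} \label{56}
(6\otimes1\otimes2)\oplus(1\otimes6\otimes2)\oplus(4\otimes\bar4\otimes1)\oplus(\bar4\otimes4\otimes1).
\end{equation}
Every element of $\tilde r\tilde M$ normalizes $K$, interchanges $K_1$ and $K_2$, and sends $s_0$ to $zs_0^{-1}$. It inverts $M_3$ when $M_3$ is a torus. Put $y=s_0^2$. Then $y$ is the element $-1$ of both $K_1$ and $K_2$, and $zy$ is the element $-1$ of $K_3$.

Let $\rho\in\tilde r\tilde M$ induce an involution on $K$ modulo its center, acting on $K_3$ as conjugation by $\rho_3\in\SL_2$. The invariant form on the Lie algebra defines a form $(v,\rho w)$ on the space $\fg_1$ of (\ref{grading}). The image of $\rho$ in $G$ is an involution if and only if this form is symmetric. By Schur's lemma the form is a multiple of
$$(a\otimes b\otimes x,\ a'\otimes b'\otimes x')\longmapsto\phi(a,b')\,\phi(a',b)\,\omega(x,\rho_3x'),$$
where $\phi$ pairs the natural modules of $K_1$ and $K_2$, and $\omega$ is the alternating form on $k^2$. This is symmetric exactly when $\rho_3$ is non-central.

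Now consider the automorphisms induced by $\tilde r\,C_{\tilde M}(u)$ on $K$ modulo its center. Those which are involutions and are non-trivial on $K_3$ form a single $H$-orbit. For $K_1K_2$ this holds because the two factors are interchanged and each $C_{M_j}(u)$ has connected image in the adjoint group. For $K_3$ it is a direct check in $\mathrm{PGL}_2$. Thus $\tilde r\,C_{\tilde M}(u)$ contains an element $\rho$ with $\rho^2\in\langle z\rangle$, and every other such element is $H$-conjugate to an element of $\rho Z(K)$. Since $(\rho s_0)^2=z\rho^2$, we may assume that $\rho^2=1$. By (\ref{stable}), $F(\rho)$ is $H$-conjugate to $\rho x$ for some $x\in Z(K)\cap H$.

The group $Z(K)\cap H$ has no element $x$ of order $4$, since otherwise it would contain $x\cdot\rho x\rho^{-1}=z$. Suppose first that $u$ has trivial component in $K_3$. Then $zy$ lies in a torus of $H$ inverted by $\rho$. So $Z(K)\cap H=\{1,zy\}$, and $\rho zy$ is $H$-conjugate to $\rho$.

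If instead the component is non-trivial, then $H$ is the product of $C_{M_1}(u)^\circ$, $C_{M_2}(u)^\circ$, and a unipotent subgroup of $K_3$. So $x\in\{1,y\}$. The element $\rho$ interchanges the first two summands of (\ref{56}), and $y$ is $-1$ on the other two. Hence $\rho$ and $\rho y$ have opposite traces. A non-central involution of $\tilde G$ has trace $\pm8\neq0$ on this module, and $F$ preserves this trace, so $x=1$.

In both cases the $H$-class of $\rho$ is $F$-stable, and Lang's theorem gives the required involution.
\end{proof}

\subsection{The classification}

We can now prove the main result.

\begin{theorem} \label{MainThm}
Let $S$ be a finite simple group of Lie type over $\FF_q$, with $q$ odd. Every real element of $S$ is strongly real, unless $S$ is one of the following groups, each of which has a weakly real class:
\begin{enumerate}
\item[(i)] $\PSL_n(q)$, where $n>2$ and the $2$-parts of $n$ and $q-1$ are equal;
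\item[(ii)] $\PSU_n(q)$, where $n\geq3$, and $q\equiv3\md4$ if $n=4$;
\item[(iii)] $\PSp_{2n}(q)$, where $n\geq4$ and $q\equiv3\md4$;
\item[(iv)] $\POm^+_{4m+2}(q)$ with $q\equiv5\md8$, or $\POm^-_{4m+2}(q)$ with $q\equiv3\md4$, where $m\geq2$;
\item[(v)] $E_6(q)$ or ${}^2E_6(q)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The classical groups are covered by Propositions \ref{Linear}--\ref{OrthB}, using $\PSL_2(q)=\PSp_2(q)$ and $\PSU_4(q)\cong\POm_6^-(q)$. The groups of types $E_6$ and $E_7$ are covered by Propositions \ref{E6} and \ref{E7}. In types $G_2$, ${}^3D_4$, $F_4$, and $E_8$, the simple group is the group of rational points of the adjoint group, so Proposition \ref{Adjoint} applies. Finally, ${}^2G_2(q)$ has elementary abelian Sylow $2$-subgroups, so any $2$-element reversing a given element is an involution.
\end{proof}

\section{Remarks on characters and on characteristic $2$} \label{Remarks}

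It is shown in \cite[Section 5]{KTV} that no irreducible character of $\POm^+_n(q)$ has Frobenius--Schur indicator $-1$. Together with Proposition \ref{OrthB}, this gives a negative answer to the equivalence suggested there.

\begin{corollary}
Let $q\equiv5\md8$ and $m\geq1$. Every real-valued irreducible character of $\POm^+_{4m+2}(q)$ is afforded by a real representation, but this group has a weakly real class.
\end{corollary}

In characteristic $2$, the simple orthogonal groups have no weakly real classes, by \cite{Ra}, \cite[Section 4]{KTV}, and the strong reality of the symplectic groups \cite{VG}. Propositions \ref{OrthA} and \ref{OrthB} therefore complete the solution for the simple orthogonal groups over all finite fields.

Our arguments for the exceptional groups do not extend to characteristic $2$. Involutions are then unipotent, so the involutions in a coset of a connected unipotent group need not be conjugate, and the signs and traces used above carry no information. We make no claim about those groups.

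\begin{thebibliography}{GSV}

\bibitem[Bo]{Bo} C. Bonnaf\'e, Quasi-isolated elements in reductive groups, \emph{Comm. Algebra} 33 (2005), 2315--2337.

\bibitem[Ca]{Ca} R. W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

\bibitem[Dy]{Dy} E. B. Dynkin, Semisimple subalgebras of semisimple Lie algebras, \emph{Amer. Math. Soc. Transl. Ser. 2} 6 (1957), 111--244.

\bibitem[GSV]{GSV} Z. Gates, A. Singh, and C. R. Vinroot, Strongly real classes in finite unitary groups of odd characteristic, \emph{J. Group Theory} 17 (2014), 589--617.

\bibitem[GS]{GS} N. Gill and A. Singh, Real and strongly real classes in finite linear groups, arXiv:0809.4412.

\bibitem[KTV]{KTV} J. Kim, S. Trefethen, and C. R. Vinroot, Some reality properties of finite simple orthogonal groups, arXiv:2202.08811. (Our references follow the numbering of this version.)

\bibitem[KT]{KT} F. Kn\"uppel and G. Thomsen, Involutions and commutators in orthogonal groups, \emph{J. Austral. Math. Soc. Ser. A} 65 (1998), 1--36.

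\bibitem[LS]{LS} M. W. Liebeck and G. M. Seitz, \emph{Unipotent and Nilpotent Classes in Simple Algebraic Groups and Lie Algebras}, Math. Surveys Monogr. 180, Amer. Math. Soc., 2012.

\bibitem[MS]{MS} G. J. McNinch and E. Sommers, Component groups of unipotent centralizers in good characteristic, \emph{J. Algebra} 260 (2003), 323--337.

\bibitem[Ni]{Ni} K. Nielsen, Bireflectionality in the commutator subgroup of a finite orthogonal group, preprint.

\bibitem[Ra]{Ra} J. R\"am\"o, Strongly real elements of orthogonal groups in even characteristic, \emph{J. Group Theory} 14 (2011), 9--30.

\bibitem[RV]{RV} A. Roche and C. R. Vinroot, A factorization result for classical and similitude groups, arXiv:1607.06647.

\bibitem[SV]{SV} A. A. Schaeffer Fry and C. R. Vinroot, Real classes of finite special unitary groups, \emph{J. Group Theory} 19 (2016).

\bibitem[ST]{ST} A. Singh and M. Thakur, Reality properties of conjugacy classes in algebraic groups, \emph{Israel J. Math.} 165 (2008), 1--27.

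\bibitem[St]{St} R. Steinberg, \emph{Endomorphisms of Linear Algebraic Groups}, Mem. Amer. Math. Soc. 80, 1968.

\bibitem[TZ]{TZ} P. H. Tiep and A. E. Zalesski, Real conjugacy classes in algebraic groups and finite groups of Lie type, \emph{J. Group Theory} 8 (2005), 291--315.

\bibitem[VG]{VG} E. P. Vdovin and A. A. Gal't, Strong reality of finite simple groups, \emph{Sib. Math. J.} 51 (2010), 610--615.

\bibitem[Wa]{Wa} G. E. Wall, On the conjugacy classes in the unitary, symplectic and orthogonal groups, \emph{J. Austral. Math. Soc.} 3 (1963), 1--62.

\bibitem[Wo]{Wo} M. J. Wonenburger, Transformations which are products of two involutions, \emph{J. Math. Mech.} 16 (1966), 327--338.

\end{thebibliography}

\end{document}
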